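\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Which Polyhedral Partitions Can Be the Most Noise Stable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heilman, Mossel and Neeman proved that a flat partition of Gaussian space $\R^n$ into $n+1$ cones of unequal measures never optimizes noise stability. We show that for three parts, arbitrary measures and every nonzero correlation in $[-1/2,1)$, the only polyhedral partition that can be optimal in all dimensions is the centered standard simplex. The parts may be nonconvex or disconnected, with any finite number of facets. The same holds for any number $k\geq3$ of parts and every nonzero correlation, provided that the parts are connected or that some two facets are neither parallel nor perpendicular. For convex parts we need no extra dimensions, and we prove a quadratic lower bound on the loss. As a consequence, no hyperplane voting rule for three candidates with unequal winning probabilities is stablest.
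\end{abstract}
\maketitle

\section{Introduction}

The \emph{noise stability} of a partition is the probability that two correlated random points lie in the same part. Optimizing it under volume constraints is a nonlocal version of the isoperimetric problem, with applications to voting and to hardness of approximation.

For two parts of Gaussian space, a hyperplane is optimal whatever the volumes are \cite{Bor}. The discrete counterpart of this fact is the Majority is Stablest Theorem \cite{MOO}.

\subsection{Partitions into three or more parts}
For $3\leq k\leq n+1$ parts of $\R^n$, Gaussian surface area is minimized by a translate of the standard simplex partition \cite{MN}. The Standard Simplex and Plurality is Stablest Conjectures \cite{IM,KKMO} predicted the same shape for noise stability when the volumes are equal. Heilman, Mossel and Neeman \cite{HMN} showed that the analogy fails for unequal volumes. In that case no shifted \emph{flat} partition is optimal, that is, no translate of the partition according to the largest of $n+1$ linear functions.

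Later work has mostly concerned equal volumes. Heilman and Tarter \cite{HT} showed that $k-1$ dimensions suffice when the correlation $\rho$ is positive. Heilman \cite{H26} proved that the simplex is optimal for three equal parts and $-1/2\leq\rho\leq2/5$. Lu \cite{Lu} proved that it is not optimal for fixed $\rho>0$ and large $k$. The result closest to ours is \cite[Theorem 21.5]{Lu}: for equal volumes and $\rho>0$, a maximizer over all dimensions whose parts are convex is the simplex. Also for equal volumes, \cite[Theorem 21.1]{Lu} estimates the loss from using boundedly many convex pieces per part as $k\to\infty$.

\subsection{Our Results}
The theorem of \cite{HMN} leaves open whether the optimum is some more elaborate polyhedral partition. We show that it is not, apart from one family described in \S\ref{secopen}. The number of parts and the volumes are arbitrary, and convexity is not assumed.

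For convex parts we also treat more than $n+1$ parts in $\R^n$, and we make the strict inequalities of \cite{HMN} quantitative.

\subsection{Proof Techniques}
As in \cite{HMN}, we begin with the first variation and the analyticity of the Ornstein--Uhlenbeck operator. Instead of taking limits along a line, we invert the operator on a whole hyperplane. A facet at distance $c$ from the origin then produces a partial mirror symmetry, with the mirror at $\rho c$ rather than at $c$ (Lemma \ref{mirror}). This displaced mirror changes the distance from a corner to the origin. By examining an extremal corner, we find that all corners other than right-angled crossings are centered (Lemma \ref{descent}).

The second ingredient is a second variation in one extra dimension. We evaluate it on translations, using an identity of Heilman and Tarter \cite{HT}, and on functions that are constant on each interface. The latter are modeled on the inward fields of Milman and Neeman \cite{MN}; for the second variation of a single set see also \cite{H21}. We also use the classical two-point rearrangement \cite{BS}.

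\subsection{What Remains Open}\label{secopen}
The cleanest statement would be that no polyhedral partition other than the centered simplex is ever optimal. We fall short of it in one situation: all facets are mutually parallel or perpendicular, some part is disconnected, and either $k\geq4$ or $\rho<-1/2$. We also do not decide any new case of the optimality of the simplex itself.

\section{Definitions and Statement of Main Results}

\subsection{Gaussian Noise Stability}
Throughout, $k\geq3$, $0<|\rho|<1$, $\eps=\operatorname{sign}\rho$ and $\sigma=\sqrt{1-\rho^2}$. Let $\gamma_n$ be the standard Gaussian measure on $\R^n$, with density $\varphi_n$, and let $\Phi(t)=\gamma_1(-\infty,t)$. Put
\[
T_\rho f(x)=\int f(\rho x+\sigma y)\,d\gamma_n(y),\qquad
p(x,y)=\varphi_n(x)\,\sigma^{-n}\varphi_n\big((y-\rho x)/\sigma\big).
\]
The function $p$ is the symmetric joint density of two $\rho$-correlated standard Gaussian vectors. Partitions $A=\{A_i\}_{i=1}^k$ are taken up to null sets, and all their \emph{cells} $A_i$ have positive volume $a_i=\gamma_n(A_i)$.

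\begin{definition}[\textbf{Optimality}]
The \emph{noise stability} and the \emph{deficit} of $A$ are
\[
S_\rho(A)=\sum_{i}\int_{A_i}T_\rho1_{A_i}\,d\gamma_n,\qquad
\delta(A)=\sup_B\ \eps\big(S_\rho(B)-S_\rho(A)\big),
\]
where $B$ ranges over the partitions of $\R^n$ with the same volumes as $A$. For $m\geq n$, we call $A$ \emph{optimal in $\R^m$} if $\{A_i\times\R^{m-n}\}$ has deficit zero.
\end{definition}

Thus, as in \cite{HMN}, we maximize for $\rho>0$ and minimize for $\rho<0$. Optimality in $\R^{n+1}$ implies optimality in $\R^n$. For $\rho>0$, the maximum of $S_\rho$ with given volumes is the same in all dimensions $n\geq k-1$ \cite[Theorem 1.9]{HT}, so in that range the two notions agree.

\begin{definition}[\textbf{Polyhedral Partitions}]
A partition is \emph{polyhedral} if each cell is a union of chambers of a finite arrangement of hyperplanes. We then take each cell to be the interior of its closure. A \emph{facet} is a relatively open $(n-1)$-dimensional face of the arrangement with different cells on its two sides. These two cells are \emph{neighbors}. A \emph{wall} is a hyperplane containing a facet, and we discard all other hyperplanes from the arrangement. A hyperplane is \emph{central} if it contains $0$. Two hyperplanes, or facets lying in them, are \emph{oblique} if they are neither parallel nor perpendicular.

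A \emph{centered standard simplex} is a partition with cells $\{x:\ip{x}{y_i}>\ip{x}{y_j}\ \forall j\neq i\}$, where the $y_i$ are unit vectors with pairwise inner products $-1/(k-1)$.
\end{definition}

If every cell is a finite union of convex sets, then the partition is polyhedral: separate each two pieces of different cells by a hyperplane.

\subsection{Optimal Partitions are not Polyhedral}

\begin{theorem}[\textbf{Main Theorem}]\label{main}
Let $A$ be a polyhedral partition of $\R^n$ with arbitrary volumes. Assume at least one of the following:
\begin{itemize}
\item[(i)] $k=3$ and $\rho\geq-1/2$;
\item[(ii)] every cell is connected;
\item[(iii)] some two walls are oblique.
\end{itemize}
If $A$ is optimal in $\R^{n+1}$, then $A$ is a centered standard simplex. For $\rho>0$ and $n\geq k-1$, it suffices that $A$ be optimal in $\R^n$.
\end{theorem}

The simplex cannot be excluded, since it is optimal for $k=3$ and $-1/2\leq\rho\leq2/5$ \cite{H26}. For convex cells no extra dimension is needed for either sign of $\rho$, and $k$ may exceed $n+1$.

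\begin{theorem}[\textbf{Convex Cells}]\label{convex}
Let $A$ be a partition of $\R^n$ into convex cells that is optimal in $\R^n$.
\begin{itemize}
\item[(a)] If $n\geq3$, or if $n=2$ and $k\leq5$, then the cells are the Voronoi cells of an orbit of a finite group generated by linear reflections. In particular all volumes equal $1/k$.
\item[(b)] If $n\geq k-1$, or if $A$ is optimal in $\R^{n+1}$, then $A$ is a centered standard simplex.
\end{itemize}
\end{theorem}

Flat partitions have convex cells, so the case $n=k-1$ contains the main theorem of \cite{HMN}. The case of (b) with equal volumes and $\rho>0$, for maximizers over all dimensions, is Lu's result quoted above.

Let $d(A)$ be the infimum of $\sum_i\gamma_n(A_i\triangle Y_i)$ over all centered standard simplices $Y$.

\begin{theorem}[\textbf{Size of the Gap}]\label{gap}
Let $n\geq k-1$ and $\eta>0$. There is $\kappa=\kappa(n,k,\rho,\eta)>0$ such that every partition of $\R^n$ into $k$ convex cells of volumes at least $\eta$ satisfies
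\[
\delta(A)\geq\kappa\,d(A)^2\geq\kappa\Big(\sum_i|a_i-1/k|\Big)^2.
\]
\end{theorem}

For $k=3$ and $-1/2\leq\rho\leq2/5$, the exponent of $d(A)$ is the best possible; see the end of \S\ref{secconvex}.

\subsection{Discrete Noise Stability}
Let $M$ voters independently cast one of $q\geq3$ possible ballots. Ballot $\omega$ has probability $1/q+b_\omega M^{-1/2}$, where $b$ is a fixed vector in $\mathcal Z=\{z\in\R^q:\sum_\omega z_\omega=0\}$. From the profile $x$, obtain $x'$ by resampling each ballot independently with probability $1-\rho$. The normalized tally $Z_M(x)\in\mathcal Z$ has coordinates $\sqrt{q/M}\,(\#\{v:x_v=\omega\}-M/q)$.

Given a polyhedral partition $\{C_1,C_2,C_3\}$ of $\mathcal Z$, let $f_M(x)=i$ when $Z_M(x)\in C_i$, breaking ties arbitrarily. Borrowing a term from \cite{MPR}, we call $f_M$ a \emph{hyperplane rule}. Plurality, the Borda count and instant runoff are examples. The \emph{influence} of a voter is the probability that resampling that voter's ballot changes the winner.

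\begin{cor}[\textbf{Hyperplane Rules are not Stablest}]\label{vote}
Let $0<\rho<1$, and suppose that $\{C_i-\sqrt q\,b\}$ is not a centered standard simplex. Then there are rules $g_M$, with maximal influence tending to zero and with the same limiting winning probabilities as $f_M$, such that
\[
\lim_{M\to\infty}P[g_M(x)=g_M(x')]>\lim_{M\to\infty}P[f_M(x)=f_M(x')].
\]
\end{cor}

The corollary applies whenever the limiting winning probabilities are unequal. It also applies to instant runoff in an unbiased election, since that rule has more than three walls.

\subsection{Organization}
The variational conditions are derived in \S\ref{secvar}, and the mirror symmetry in \S\ref{secmirror}. Theorems \ref{convex} and \ref{gap} are proved in \S\ref{secconvex}. In \S\ref{secmain} we reduce Theorem \ref{main} to the convex case. Corollary \ref{vote} is proved in \S\ref{secvote}.

\section{The First and Second Variations}\label{secvar}

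Let $A$ be polyhedral and put $u_i=T_\rho1_{A_i}$. These functions are real analytic and Lipschitz. Let $\Sigma_{ij}$ be the union of the facets between $A_i$ and $A_j$, and let $N_i$ be the exterior unit normal of $A_i$. If $B$ is another partition and $D_i=1_{B_i}-1_{A_i}$, then
\begin{equation}\label{expand}
S_\rho(B)-S_\rho(A)=2\sum_i\int D_iu_i\,d\gamma_n+\sum_i\iint D_i(x)D_i(y)p(x,y)\,dx\,dy.
\end{equation}
The following first order condition is standard; compare \cite{HMN,HT}.

\begin{lemma}[\textbf{First Variation}]\label{first}
If $A$ is optimal in $\R^n$, there are constants $\lambda_i$ such that the functions $v_i=\eps(u_i-\lambda_i)$ satisfy $v_i\geq v_j$ on $A_i$ for all $i,j$.
\end{lemma}

\begin{proof}
Take distinct indices $i_1,\dots,i_r$, put $i_{r+1}=i_1$, and choose points $x_l\in A_{i_l}$. Move a ball of measure $t$ about $x_l$ from $A_{i_l}$ to $A_{i_{l+1}}$, for each $l$. The volumes are preserved, and by \eqref{expand} $\eps S_\rho$ changes by $-2t\sum_l\eps(u_{i_l}-u_{i_{l+1}})(x_l)+o(t)$. Hence the weights $L_{ij}=\inf_{A_i}\eps(u_i-u_j)$ have nonnegative sum around every directed cycle. Let $\eps\lambda_i$ be the least weight of a path from $i$ to $1$. Then $\eps\lambda_i\leq L_{ij}+\eps\lambda_j$, as required.
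\end{proof}

Write $w_{ij}=v_i-v_j$. On $\Sigma_{ij}$ we then have $w_{ij}=0$ and $\nabla w_{ij}=-|\nabla w_{ij}|N_i$.

\begin{lemma}[\textbf{Second Variation}]\label{second}
Let $A$ be optimal in $\R^{n+1}$. For all bounded measurable functions $h_{ij}=-h_{ji}$ on $\Sigma_{ij}$,
\begin{equation}\label{stab}
|\rho|\,\mathcal B(h)\leq\sum_{i<j}\int_{\Sigma_{ij}}|\nabla w_{ij}|\,h_{ij}^2\,\varphi_n,
\quad\text{where}\quad
\mathcal B(h)=\sum_i\sum_{j,l\neq i}\int_{\Sigma_{ij}}\int_{\Sigma_{il}}h_{ij}(x)h_{il}(y)p(x,y).
\end{equation}
\end{lemma}

\begin{proof}
By dominated convergence we may assume that $h$ is continuous and compactly supported inside the facets. Let $z$ be the extra coordinate, and let $\chi(z)$ be bounded, continuous and odd. On a facet in $\Sigma_{ij}$ with equation $\ip{x}{N_i}=c$, move the boundary point over $(x,z)$ in the normal direction from height $c$ to the height $c'$ given by
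\[
\Phi(c')-\Phi(c)=t\,\varphi_1(c)h_{ij}(x)\chi(z).
\]
For small $t$ this defines a partition of $\R^{n+1}$. Its volumes are exactly those of $A$, because $\chi$ is odd. So we may replace $u_i$ by $u_i-\lambda_i$ in \eqref{expand}. We have $c'-c=th_{ij}\chi+O(t^2)$, and at height $s$ we have $w_{ij}=-|\nabla w_{ij}(x)|(s-c)+O((s-c)^2)$. Therefore $\eps S_\rho$ changes by
\[
t^2\Big(\eps\,\mathcal B(h)\int\chi T_\rho\chi\,d\gamma_1-\int\chi^2d\gamma_1\sum_{i<j}\int_{\Sigma_{ij}}|\nabla w_{ij}|h_{ij}^2\varphi_n\Big)+o(t^2).
\]
The bracket must be nonpositive. Now let $\chi\to z$ in $L^2(\gamma_1)$ and use $T_\rho z=\rho z$.
\end{proof}

\begin{cor}[\textbf{Angle Inequality}]
If $A$ is optimal in $\R^{n+1}$, then
\begin{equation}\label{angle}
\sum_i\sum_{j,l\neq i}\int_{\Sigma_{ij}}\int_{\Sigma_{il}}\Big(\frac{1+1_{j=l}}2-\ip{N_i(x)}{N_i(y)}\Big)p(x,y)\leq0.
\end{equation}
\end{cor}

\begin{proof}
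For a unit vector $e$, the divergence theorem gives
\[
\varphi_n(x)\,\partial_eu_i(x)=-\rho\int_{\partial A_i}\ip{e}{N_i(y)}\,p(x,y)\,dy.
\]
Multiply by $\ip{e}{N_i(x)}$, integrate over $\partial A_i$ and sum over $i$. Since $\nabla(u_i-u_j)=-\eps|\nabla w_{ij}|N_i$ on $\Sigma_{ij}$, this shows that $h_{ij}=\ip{e}{N_i}$ gives equality in \eqref{stab}. This is the translation identity of \cite{HT}. Sum these equalities over an orthonormal basis.

Next sum \eqref{stab} over the $k$ functions $h^m_{ij}=(1_{i=m}-1_{j=m})/\sqrt2$, which satisfy $\sum_mh^m_{ij}h^m_{il}=(1+1_{j=l})/2$. The two sums have the same right side. Subtracting them gives \eqref{angle}.
\end{proof}

\begin{lemma}[\textbf{Parallel Walls}]\label{slabs}
Suppose that all walls of $A$ are parallel. If the cells are convex, or if $\rho\geq-1/2$, then $A$ is not optimal in $\R^{n+1}$.
\end{lemma}

\begin{proof}
We may take $n=1$. As $k\geq3$, some cell has at least two boundary points. If the cells are intervals, the left side of \eqref{angle} is then positive.

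Let $\rho\geq-1/2$. Let $x_1<\dots<x_r$ be the boundary points of a cell, and put $p_{a,b}=p(x_a,x_b)$. The normals at these points alternate. So the coefficient of $p_{a,b}$ in \eqref{angle} is zero if $a=b$, at least $3/2$ if $b-a$ is odd, and at least $-1/2$ otherwise. We claim that
\[
p_{a,b}\leq\max(p_{a+1,b},\,p_{a,b-1})\qquad\text{when }b\geq a+2.
\]
Otherwise $x_a+x_{a+1}>2\rho x_b$ and $x_{b-1}+x_b<2\rho x_a$. Subtracting gives $-(x_b-x_a)>2\rho(x_b-x_a)$, contrary to $\rho\geq-1/2$. Thus each pair with even difference is dominated by a pair with odd difference, and each of the latter is used at most twice. Since $3/2>2\cdot(1/2)$, the left side of \eqref{angle} is again positive.
\end{proof}

\section{Analyticity and Mirror Symmetry}\label{secmirror}

We attach the following notation to a facet in $\Sigma_{ij}$. Let $N=N_i$ on the facet, and write points as $y+sN$ with $y\in N^\perp$. Let $H=\{s=c\}$ be the wall of the facet, and let $R$ be the reflection in $\{s=\rho c\}$. Let $\mu$ be the normal law with mean $\rho c$ and variance $\sigma^2$. Finally, put
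\[
g=1_{A_i}-1_{A_j},\qquad\Lambda(y)=\int g(y+sN)\,d\mu(s).
\]
By Fubini's theorem, with $T_\rho$ on the right acting on $N^\perp$,
\begin{equation}\label{trace}
(u_i-u_j)(y+cN)=T_\rho\Lambda(y).
\end{equation}

\begin{lemma}[\textbf{Mirror Lemma}]\label{mirror}
Let $A$ be polyhedral and optimal in $\R^n$.
\begin{itemize}
\item[(a)] $\Lambda=\lambda_i-\lambda_j$ almost everywhere.
\item[(b)] The function $g+g\circ R$ has no jump across any hyperplane oblique to $H$.
\item[(c)] If $c=0$ and no other wall is parallel to $H$, then $RA_i=A_j$ and $A_i\subseteq\{s<0\}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of (a)]
By Lemma \ref{first} and \eqref{trace}, $T_\rho\Lambda=\lambda_i-\lambda_j$ on an open subset of $N^\perp$. By analyticity this holds everywhere. The operator $T_\rho$ is injective on $L^2(\gamma_{n-1})$, since it multiplies Hermite polynomials of degree $d$ by $\rho^d$.
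\end{proof}

\begin{proof}[Proof of (b)]
A hyperplane oblique to $H$ is a graph $s=\rho c+\sigma\ell(y)$ with $\ell$ affine and nonconstant. The reflection $R$ replaces $\ell$ by $-\ell$. For $y$ near a generic point, let $J_\ell$ be the jump of $g$ as $s$ increases through this graph. Near that point $\Lambda(y)=\mathrm{const}-\sum_\ell J_\ell\Phi(\ell(y))$, and the sum is finite. Choose one representative from each pair $\pm\ell$. By (a), the function $\sum(J_\ell-J_{-\ell})\Phi(\ell(y))$ is constant near that point, hence on all of $N^\perp$.

Restrict it to a generic line, on which the functions $\ell(t)$ are still nonconstant and distinct up to sign, and differentiate:
\[
\sum(J_\ell-J_{-\ell})\,\ell'\,e^{-\ell(t)^2/2}=0\qquad(t\in\R).
\]
No two of the polynomials $\ell(t)^2$ differ by a constant. If any term were nonzero, one term would dominate all the others as $t\to\infty$. So $J_\ell=J_{-\ell}$ for all $\ell$, which is (b).
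\end{proof}

\begin{proof}[Proof of (c)]
The function $g+g\circ R$ is even in $s$, so it does not jump across $H$. By (b) and the hypothesis, it is constant on almost every line parallel to $N$. By (a), the constant does not depend on the line. It is zero near the facet. Thus $g$ is odd in $s$, that is, $RA_i=A_j$.

Let $U=A_i\cup A_j$. The two cells contribute to $S_\rho$ the amount
\[
\frac12\iint_{U\times U}p+\iint_{\{s<0\}\times\{s<0\}}g(x)g(x')\big(p(x,x')-p(x,Rx')\big)\,dx\,dx'.
\]
The last kernel is nonzero and has the sign of $\rho$. Replacing the cells by $U\cap\{s<0\}$ and $U\cap\{s>0\}$ preserves their volumes, and replaces $g$ by $|g|$ in this integral. This strictly increases $\eps S_\rho$ unless $g$ has only one sign on $\{s<0\}$. That sign is positive near the facet.
\end{proof}

\section{Convex Partitions}\label{secconvex}

We will often use that the graph of neighboring cells is connected.

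\begin{proof}[Proof of Theorem \ref{convex}(a)]
Fix neighbors $A_i\subseteq\{s<c\}$ and $A_j\subseteq\{s>c\}$. Their slices parallel to $N$ are intervals $(\alpha_i(y),\beta_i(y))$ and $(\alpha_j(y),\beta_j(y))$. On the projection of the cell to $N^\perp$, each $\alpha$ is convex and each $\beta$ is concave. Each is continuous and piecewise affine, or identically infinite.

\emph{Step 1: the two slices have equal $\mu$-measure.} Suppose that the slices of a cell have $\mu$-measure bounded away from zero on almost all of $N^\perp$. Then its $\alpha$ is bounded above and its $\beta$ is bounded below on $N^\perp$. So both are constant, and the cell is a slab (possibly a half-space). By Lemma \ref{mirror}(a), a neighbor of a slab has slices of constant positive measure, so it is a slab too. Then all walls are parallel, and the underlying partition of $\R$ is optimal in $\R^2$. This contradicts Lemma \ref{slabs}.

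Hence no cell is a slab, and Lemma \ref{mirror}(a) forces $\lambda_i=\lambda_j$. In particular $A_i$ and $A_j$ have the same projection $P\neq N^\perp$.

\emph{Step 2: if $c=0$ then $A_j=RA_i$, and if $c\neq0$ then $A_i=I\times P$ and $A_j=I'\times P$ for intervals $I,I'$.} As $s$ increases, $g$ jumps down at $\beta_i$ and $\alpha_j$, and up at $\alpha_i$ and $\beta_j$. So near a generic $y\in P$, Lemma \ref{mirror}(b) gives the implications
\[
\beta_i\text{ or }\alpha_j\text{ nonconstant}\ \Rightarrow\ \beta_i+\alpha_j=2\rho c,\qquad
\alpha_i\text{ or }\beta_j\text{ nonconstant}\ \Rightarrow\ \alpha_i+\beta_j=2\rho c.
\]
Thus $\beta_i+\alpha_j$ has zero gradient almost everywhere. It equals $2c$ over the facet, hence on all of $P$. If $c=0$, the equality of measures now gives $\alpha_i=-\beta_j$. If $c\neq0$, the first implication shows that $\beta_i=\alpha_j=c$ on $P$. Then $c$ bisects the $\mu$-measure of $(\alpha_i,\beta_j)$, so this interval is not centered at $\rho c$. By the second implication, $\alpha_i$ and $\beta_j$ are constant.

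\emph{Step 3: $c=0$.} Suppose that $c\neq0$. By Step 2, a neighbor of a cell $I\times P'$ across a wall perpendicular to $H$ has the form $I\times P''$. So cells of this form fill the slab $I\times N^\perp$.

If $n\geq3$, apply to all cells of this slab a small rotation of $N^\perp$ that moves $P$. Every cell keeps its volume and its contribution to $S_\rho$. So the new partition is convex and optimal. In it, $A_i$ and $A_j$ are neighbors with different projections, contrary to Step 1.

If $n=2$, the intervals $I$ and $I'$ are not both half-lines, since $\mu(I)=\mu(I')$ and $c\neq\rho c$. By Step 2 there is a third cell $I''\times P$. Each of the three slabs consists of at least two cells, so $k\geq6$, contrary to hypothesis.

\emph{Step 4.} The cells are now convex cones, and the neighbors of a cell are exactly its mirror images in its bounding hyperplanes. An isometry that maps one cell onto a cell therefore does the same for its neighbors, and so permutes all the cells. Hence the reflections in the walls generate a group that acts transitively on the cells, and on the points $m_i=\int_{A_i}x\,d\gamma_n\in A_i$. The group is finite, since it fixes the orthogonal complement of these points. The wall between neighbors $A_i,A_j$ is the perpendicular bisector of $m_i,m_j$. So $A_i$ contains the Voronoi cell of $m_i$. Both families are partitions, so they coincide.
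\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}(b)]
Lemma \ref{slabs} excludes $n=1$, so part (a) applies in $\R^n$ or in $\R^{n+1}$. The $m_i$ lie on a sphere about $0$. Hence $A_i$ and $A_j$ are neighbors exactly when $[m_i,m_j]$ is an edge of the convex hull, and then $N_i$ points along $m_j-m_i$. It suffices to show that the $m_i$ form a regular simplex, since subtracting their mean does not change which $\ip{x}{m_i}$ is largest.

Suppose first that they are affinely independent. Then all pairs are neighbors. The reflection exchanging $m_i$ and $m_j$ fixes the other points, because a simplex has no parallel edges. So the simplex is regular.

Otherwise \eqref{angle} holds. Indeed, either $A$ is optimal in $\R^{n+1}$, or the normals span at most $k-2<n$ dimensions and $\R^n$ already contains an unused direction. Let $A_j,A_l$ be distinct neighbors of $A_i$. The orbit of $m_i$ under the two corresponding reflections is the vertex set of a plane convex polygon with equal angles. The segments $[m_i,m_j]$ and $[m_i,m_l]$ are edges of this polygon. So they meet at an angle of at least $\pi/3$, with equality only if $m_i,m_j,m_l$ form an equilateral triangle. No term of \eqref{angle} is negative, so equality holds for all such $i,j,l$.

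Thus $m_1$ and its neighbors form a regular simplex. The reflection exchanging $m_1$ with a neighbor $m_j$ permutes the vertices of this simplex, so all neighbors of $m_j$ are among them. By connectedness these vertices are all $k$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
The second inequality is immediate. If the first fails, there is a sequence of partitions $A$ with $\delta(A)/d(A)^2\to0$. We pass to subsequences freely, and constants do not depend on the term of the sequence.

Choose separating hyperplanes, so that $A_i=\bigcap_{j\neq i}\{\ip{x}{N_{ij}}<c_{ij}\}$ with unit vectors $N_{ji}=-N_{ij}$ and $c_{ji}=-c_{ij}$. The $c_{ij}$ are bounded, since the volumes are at least $\eta$. So we may assume that the hyperplanes converge and that $A\to Y$ in $L^1(\gamma_n)$. The deficit is continuous in $L^1$, because $S_\rho$ is Lipschitz and the volumes of a competitor can be corrected on a small set. Thus $Y$ is optimal. By Theorem \ref{convex} it is a centered standard simplex, and the limiting hyperplanes are its walls.

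Near a point where exactly three cells $Y_i,Y_j,Y_l$ meet, the cells $A_i,A_j,A_l$ are wedges that tile a ball. Their three hyperplanes therefore share a flat of codimension two, at which their dihedral angles $\theta_i,\theta_j,\theta_l$ sum to $2\pi$. Let $\tau\to0$ be the largest of all the numbers $|c_{ij}|$ and $|\theta-2\pi/3|$, over all pairs and all these angles. The Gram matrix of $(N_{1j})_{j\neq1}$ is within $O(\tau)$ of the invertible one for $Y$. Each $N_{jl}$ is determined by $N_{1j},N_{1l}$ and the angles. So all the normals are within $O(\tau)$ of those of a rotation of $Y$, and $d(A)=O(\tau)$.

For some fixed triple $i,j,l$, the pair $(c_{ij},\theta_i-\theta_j)/\tau$ has a nonzero limit. After rotations tending to the identity, we may assume that $N=N_{ij}$ is fixed. Use the notation of \S\ref{secmirror}. The slices of $A_i$ and $A_j$ are half-lines. Their endpoints are within $O(\tau(1+|y|))$ of those for a centered standard simplex with the same $N$, for which $\Lambda=0$. Hence $\Lambda/\tau$ has a weak limit $\Lambda^*$ in $L^2(\gamma_{n-1})$.

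Take $y$ in a small open set just beyond the projection of the common boundary of $A_i,A_j,A_l$, at distance $r>0$ from it. The slices are then $(-\infty,c+r\tan\theta_i)$ and $(c-r\tan\theta_j,\infty)$, so
\[
\Lambda(y)=\Phi\Big(\frac{(1-\rho)c-r\tan\theta_j}{\sigma}\Big)-\Phi\Big(\frac{-(1-\rho)c-r\tan\theta_i}{\sigma}\Big).
\]
On this set, $\Lambda^*=\varphi_1(\sqrt3\,r/\sigma)(b_0+b_1r)$ with $(b_0,b_1)\neq(0,0)$. So $\Lambda^*$ is not constant, and $T_\rho\Lambda^*$ is not constant on any open set.

Now $T_\rho\Lambda/\tau\to T_\rho\Lambda^*$ locally uniformly. By \eqref{trace}, there are two fixed closed balls $K_1,K_2\subset N^\perp$ of equal Gaussian measure, inside the interface of $Y_i$ and $Y_j$, and a constant $\kappa_1>0$ such that
\[
\min_{K_1+cN}\eps(u_i-u_j)\geq\max_{K_2+cN}\eps(u_i-u_j)+\kappa_1\tau.
\]
Give to $A_i$ the layer of $A_j$ of $\gamma_1$-thickness $t$ next to $K_1+cN$. Give to $A_j$ the corresponding layer of $A_i$ next to $K_2+cN$. The volumes are preserved, and by \eqref{expand} $\eps S_\rho$ increases by at least $\kappa_2\tau t-Ct^2$, with $\kappa_2,C>0$. Taking $t=\kappa_2\tau/(2C)$ gives $\delta(A)\geq\kappa_2^2\tau^2/(4C)$. Since $d(A)=O(\tau)$, this is a contradiction.
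\end{proof}

To see that the exponent is sharp, let $k=3$ and $-1/2\leq\rho\leq2/5$, so that the simplex $Y$ is optimal \cite{H26}. Move its apex by $t$, and change its angles by $O(t)$ to restore equal volumes. Then $d(A)$ has order $t$. On the other hand $\delta(A)=O(t^2)$ by \eqref{expand}, because the functions $w_{ij}$ of $Y$ vanish on its facets.

\section{The Main Theorem}\label{secmain}

In this section $A$ is polyhedral and optimal in $\R^{n+1}$. Near a point of an $(n-2)$-dimensional face $E$ of the arrangement, $A$ is the product of $E$ with a partition of the normal plane into sectors.

\begin{lemma}[\textbf{Local Structure}]\label{local}
At $E$ there is one cell, or there are two cells separated by a hyperplane, or there are at least three cells, each occupying a single sector of angle less than $\pi$.
\end{lemma}

\begin{proof}
Let a facet $F\subseteq\Sigma_{ij}$ abut $E$, and suppose that $\nabla w_{ij}$ vanishes identically on $E$. Then $|\nabla w_{ij}|\leq Cr$ on a small patch $E_0\times(0,r_0)$ of $F$, where $r$ is the distance to $E$. Take $h_{ij}=1/r$ on $E_0\times(t,r_0)$, and $h=0$ elsewhere. As $t\to0$, the left side of \eqref{stab} has order $\log^2(1/t)$, while the right side is $O(\log(1/t))$. This is impossible. By analyticity there is therefore a point $x\in E$ at which $\nabla w_{ij}\neq0$ for every pair of cells sharing a facet that abuts $E$.

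For the cells present at $x$, the functions $v_i$ agree on $E$. So the gradients $\xi_i=\nabla v_i(x)$ differ by vectors of the normal plane. By Lemma \ref{first}, the sectors of $A_i$ lie in the convex cone $\Gamma_i=\{\theta:\ip{\theta}{\xi_i}=\max_j\ip{\theta}{\xi_j}\}$ of that plane. Cones with different gradients have disjoint interiors. If two cells entered the interior of $\Gamma_i$, then two cells with equal gradients would share a facet at $x$, contrary to the choice of $x$. Hence $A_i$ occupies exactly $\Gamma_i$. These are the normal cones at the vertices of the convex hull of the $\xi_i$, which is a point, a segment or a polygon.
\end{proof}

In the third case we call $E$ a \emph{crossing} if it has four right angles, and an \emph{oblique ridge} otherwise. Equivalently, $E$ is an oblique ridge when two mutually oblique facets abut it. Across any other face $E$ of its boundary, a facet is continued by another facet in the same wall.

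\begin{lemma}[\textbf{Oblique Ridges are Centered}]\label{descent}
The affine hull of every oblique ridge contains the origin.
\end{lemma}

\begin{proof}
At an oblique ridge $E$, choose a cell $A_i$ whose angle is not $\pi/2$. Let $F,F'$ be the facets bounding its sector, and use the notation of \S\ref{secmirror} for $F$. Along a small circle around a generic point $x\in E$, the function $g$ jumps by $-2$ at $F$, by $+1$ on leaving $A_j$, and by $+1$ at $F'$. So its jumps across walls oblique to $H$ sum to $1$ or $2$.

By Lemma \ref{mirror}(b), the corresponding sum along the reflected circle around $Rx$ is also nonzero. But all the jumps around a circle sum to zero. Hence near $Rx$ there is a facet oblique to $H$, and also a facet parallel or perpendicular to $H$. As $x$ is generic, every wall through $Rx$ contains $RE$. The normals of these two facets thus lie in one plane with $N$, so the facets are mutually oblique. Therefore the affine hull of $RE$ is the affine hull of an oblique ridge.

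Let $z$ be the point of the affine hull of $E$ nearest to $0$. Then $\ip{z}{N}=c$. The nearest point for $RE$ is $Rz=z-2(1-\rho)cN$, and
\[
|Rz|^2=|z|^2-4\rho(1-\rho)\ip{z}{N}^2.
\]
The same holds for $F'$ and its normal $N'$. Note that $z$ lies in the plane spanned by $N$ and $N'$.

If $\rho<0$, choose $E$ with $|z|$ maximal. Then $z$ is orthogonal to $N$ and $N'$, so $z=0$. If $\rho>0$ and the lemma fails, choose $E$ with the least nonzero value of $|z|$. Then $\ip{z}{N}=0$ or $Rz=0$, so $z$ is perpendicular or parallel to $N$. The same is true for $N'$. This is impossible, since $F$ and $F'$ are oblique.
\end{proof}

Call a wall \emph{full} if its facets cover almost all of it. A wall containing no oblique ridge is full. By Lemma \ref{descent}, every noncentral wall is full. In a central wall, the closed union of the facets has its relative boundary in finitely many linear subspaces, so it is a cone with apex $0$.

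\begin{lemma}[\textbf{Noncentral Walls}]\label{noncentral}
No wall is oblique to a noncentral wall.
\end{lemma}

\begin{proof}
Let $H=\{s=c\}$ be a wall with $c>0$. Let $\Omega$ be the closed union of the facets oblique to $H$, and suppose that $\Omega\neq\emptyset$. Since $H$ is full and contains no oblique ridge, $\Omega$ cannot cross $H$. So the walls oblique to $H$ are not full. They are therefore central, and $\Omega$ is a cone contained in $\{s\leq0\}$.

Let $\{s=c_0\}$ be the full wall parallel to $H$ with the least $c_0\geq0$. A cell with a facet in this wall has no facet in $\Omega$. Otherwise, by Lemma \ref{mirror}(b), the reflection of the latter facet in $\{s=\rho c_0\}$ would also lie in $\Omega$. But this reflection lies in a noncentral hyperplane if $c_0>0$, and in $\{s>0\}$ if $c_0=0$.

Let $\{s=b\}$ be the next parallel wall below $c_0$, with $b=-\infty$ if there is none. A generic line parallel to $N$, followed downward from height $c_0$, starts in a cell with no facet in $\Omega$. So it stays in that cell until height $b$. Thus no cell meeting the slab $\{b<s<c_0\}$ has a facet in $\Omega$.

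If $b$ is finite, the wall $\{s=b\}$ is full. Indeed, suppose that one of its facets abuts a face where at least three cells meet. By Lemma \ref{local} and the previous paragraph, the two successive sectors above the facet are right angles, so the facet is continued. By the choice of $c_0$, we get $b<0$ in all cases. But the cone $\Omega$ has points with $s<0$, so it meets the slab. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The last assertion follows from the first and \cite{HT}.

Suppose first that no two walls are oblique, so that all walls are full. Under (ii), each cell is a single chamber, and Theorem \ref{convex}(b) applies. Under (i) there is no crossing, since a crossing requires four cells. So all walls are parallel, contrary to Lemma \ref{slabs}.

Now assume (iii). Let $V$ be the span of the normals of the noncentral walls, and let $W=V^\perp$. By Lemma \ref{noncentral}, each wall is either parallel to a noncentral wall or has its normal in $W$. We speak of $V$-walls and $W$-walls accordingly. All $W$-walls are central. There is at least one, since no two $V$-walls are oblique.

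Lemma \ref{mirror}(c) applies to every facet in a $W$-wall. So $A_i$ lies on one side of each $W$-wall in which it has a facet. Let $V\times Q_i$ be the intersection of these open half-spaces. Inside $V\times Q_i$, the cell $A_i$ has facets only in $V$-walls. Hence $A_i=B_i\times Q_i$ with $B_i\subseteq V$. If $V=\{0\}$, the cells are convex, and Theorem \ref{convex}(b) finishes the proof.

Suppose that $V\neq\{0\}$. Neighbors $A_i,A_j$ across a $V$-wall have $Q_i=Q_j$. Otherwise one of these overlapping cones, say $Q_j$, contains a piece of the boundary of the other. Then $A_j$ occupies a half-plane at a face where $A_i$ occupies a quadrant, contrary to Lemma \ref{local}. So the cells with $Q_i=Q_1$ fill $V\times Q_1$. We have $Q_1\neq W$ because there is a $W$-wall, and $B_1\neq V$ because there is a full $V$-wall. Let $A_j=B_1\times Q_j$ be the mirror image of $A_1$ across one of its facets in a $W$-wall.

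In $\R^{n+1}=(\R\times V)\times W$, apply to all cells with $Q_i=Q_1$ a small rotation of $\R\times V$ that moves $\R\times B_1$. The new partition is polyhedral, and it has the same volumes and the same noise stability. So it is optimal in $\R^{n+1}$. Its cells $1$ and $j$ are still neighbors across a central wall to which no other wall is parallel. But they are no longer mirror images. This contradicts Lemma \ref{mirror}(c).
\end{proof}

\section{Voting Interpretation}\label{secvote}

\begin{proof}[Proof of Corollary \ref{vote}]
We use the Central Limit Theorem, as \cite{HMN} does for plurality. The vectors $Z_M(x)-\sqrt q\,b$ and $Z_M(x')-\sqrt q\,b$ converge jointly in law to $\rho$-correlated standard Gaussian vectors in $\mathcal Z$. Let $A_i=C_i-\sqrt q\,b$. The boundaries of these cells are null. So the winning probabilities of $f_M$ tend to the volumes of $A$, and $P[f_M(x)=f_M(x')]\to S_\rho(A)$.

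Since $\dim\mathcal Z\geq2$, Theorem \ref{main} gives a partition $B$ of $\mathcal Z$ with the same volumes and $S_\rho(B)>S_\rho(A)$. Approximate $B$ in $L^1$ by a polyhedral partition, and correct the volumes by moving polyhedral pieces of small measure. The inequality persists, so we may assume that $B$ is polyhedral.

Let $g_M(x)=i$ when $Z_M(x)-\sqrt q\,b\in B_i$. Its winning probabilities tend to the volumes of $B$, and $P[g_M(x)=g_M(x')]\to S_\rho(B)$. Changing one ballot moves $Z_M$ by $O(M^{-1/2})$. Hence every influence is at most the probability that $Z_M(x)-\sqrt q\,b$ lies within $O(M^{-1/2})$ of a wall of $B$. This probability tends to zero.
\end{proof}

\end{document}
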